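# From atomistic ground states to the Peierls–Nabarro model for twisted bilayers

Claude

*Autonomous unpublished manuscript*

**Abstract.** The relaxed structure of a twisted bilayer (e.g. twisted bilayer graphene) is usually computed from a Peierls–Nabarro (PN) model on one moiré cell. Convergence of atomistic minimizers to this model has been proved for chains. We prove it in two dimensions, for deformable multilattices with nonlinear many-body interactions, with no ansatz on the displacement and no arithmetic condition on the twist angle $\theta$. For every value of the scaled coupling, the ground state energy converges to that of the PN model. If the PN ground state is nondegenerate, it approximates the atomistic displacement to $O(\theta)$ on exponentially large discs around all but an exponentially small fraction of the atoms. For minimizers on supercells of up to exponential size, the estimate holds at every atom.

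## 1. Introduction

Two crystalline sheets stacked with a small twist form a moiré pattern. The sheets deform so that the regions of favorable stacking grow, and at very small angles these regions are separated by a network of dislocations. The standard description of this relaxation is a generalized PN model, in which linear elasticity in each layer is coupled to a $\gamma$-surface and the energy is minimized over one moiré cell [2, 5, 18].

The relation of this model to atomistic theory is only partly understood. Luo, Ming and Xiang [14] justified the PN model for one straight dislocation in a bilayer, building on the work of E and Ming on the Cauchy–Born rule [6]. Their result was extended to complex lattices in [21]. For moiré patterns, Español, Golovaty and Wilber [7] gave formal derivations with one rigid layer, and a related $\Gamma$-limit is obtained in [10]. Cazeaux, Luskin and Massatt [3] and Hott, Watson and Luskin [12] derived energies for two-dimensional bilayers, assuming that the displacement is a function of the local stacking.

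The closest result is due to Lan, Hott, Calder and Watson [13]. They treat two harmonic chains with $N$ and $N+1$ atoms per period. They prove $\Gamma$-convergence, obtain the rate $O(1/N)$ under a smallness condition on the coupling, and leave the two-dimensional problem open.

This paper solves that problem for in-plane relaxation. We minimize over all non-interpenetrating deformations with the prescribed mean twist, so the moiré periodicity is a conclusion and not an assumption. The convergence of the energy, and of minimizers on a fixed number of moiré cells, holds for every coupling. The error estimates require the PN ground state to be nondegenerate. We verify this for every lattice when the scaled coupling is below a threshold, and for every coupling for a class of square lattices. We do not verify it for graphene at the magic angle.

The strategy is that of [14]. The weak coupling makes the PN solution an approximate atomistic solution, and its stability passes to the lattice once the gap between the two models is controlled. Three new difficulties appear.

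First, the pattern can slide at no cost. A configuration of low energy may therefore drift arbitrarily far from any one PN solution, and the second variation does not control it. We compare the full nonlinear energies, measured from a slowly modulated pattern. Second, resonances between the lattices produce small divisors. KAM constructions for Frenkel–Kontorova models [11, 19] exclude the resonant parameters. We show instead that the resonances together contribute an exponentially small energy. Third, interacting atoms can have very distant labels, so the modulation must be defined in the deformed plane.

Several tools are borrowed. The removal of rotations by a null Lagrangian follows [4, 9], and the Lipschitz truncation follows [1, 8]. The modulation ansatz goes back to Whitham [20]. Exponential accuracy through a frequency cutoff is familiar from averaging theory [15]. Minimization over multiple cells appears in Müller's work on nonconvex homogenization [17].

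Section 2 introduces the models and the results, and Section 3 collects the tools. Sections 4, 5 and 6 treat the stability of the PN model, its consistency, and the stability of the atomistic model. Section 7 proves convergence.

## 2. Models and main results

### 2.1 Atomistic model

Let $\mathcal L=\mathbb Ze_1+\mathbb Ze_2$ with $\det(e_1,e_2)=1$. A monolayer has atoms at $n+p_\alpha$, where $n\in\mathcal L$ and $p_1=0,p_2,\dots,p_\nu$ are distinct modulo $\mathcal L$. Let $J$ and $A_\pm$ be the rotations by $\pi/2$ and $\pm\theta/2$. Set $\varepsilon=2\sin(\theta/2)$ and $B_\pm=JA_\pm$. Then
$$A_+-A_-=\varepsilon J,\qquad \varepsilon B_+=A_+^2-I,\qquad \varepsilon B_-=I-A_-^2. \tag{1}$$
The atoms of the two layers are at $y^\pm_\alpha(n)=A_\pm(n+p_\alpha+u^\pm_\alpha(n))$. Fix a finite set $\mathcal R\subset\mathcal L$ containing $0,e_1,e_2,e_1+e_2$, and put
$$Du(n)=\big(u_\alpha(n+\rho)-u_1(n)\big)_{\rho,\alpha},\qquad Z=(\rho+p_\alpha)_{\rho,\alpha},$$
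where $\rho\in\mathcal R$ and $(\rho,\alpha)\ne(0,1)$.

Each site carries the energy $V(Du(n))$. Atoms of different layers interact through pair potentials $\mu\varepsilon^2U_{\alpha\beta}$. The energy per unit area, divided by $\varepsilon^2$, is
$$E_{\rm a}[u]=\limsup_{R\to\infty}\frac1{\pi R^2}\sum_{|n|\le R}\Big\{\varepsilon^{-2}\sum_\pm V(Du^\pm(n))+\mu\sum_{n',\alpha,\beta}U_{\alpha\beta}\big(y^+_\alpha(n)-y^-_\beta(n')\big)\Big\}. \tag{2}$$

Fix $d_0>0$ smaller than the least interatomic distance in the monolayer. We call $u$ *admissible* if $Du$ is bounded, $u(n)=o(|n|)$, and distinct atoms of the same layer are at least $d_0$ apart. The second condition fixes the mean twist. Let $e_{\rm a}(\theta)$ be the infimum of $E_{\rm a}$ over admissible $u$.

A *supercell* is a lattice $\mathcal S\subset A_+\mathcal L\cap A_-\mathcal L$ of rank two. A configuration is $\mathcal S$-periodic if $u^\pm$ has the periods $A_\pm^{-1}\mathcal S$. By (1), $\varepsilon J\mathcal S\subset\mathcal L$.

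### 2.2 Peierls–Nabarro model

A *field* is $w=(a^\pm,b^\pm)$, where the displacements $a^\pm:\mathbb R^2\to\mathbb R^2$ are Lipschitz and $o(|x|)$, and the shifts $b^\pm_\alpha:\mathbb R^2\to\mathbb R^2$ are bounded, with $b_1^\pm=0$. We write $a_w$ for its displacement. A field is *periodic* if it is periodic under a sublattice of $\mathcal L$ of finite index. Set
$$\mathcal D_0w=\big((J\rho\cdot\nabla)a+b_\alpha\big)_{\rho,\alpha},\qquad Q[g]=V''(0)[g,g],$$
$$\gamma(\phi)=\sum_{l\in\mathcal L}\sum_{\alpha,\beta}U_{\alpha\beta}(\phi+l+p_\alpha-p_\beta).$$
With $\mathbb M$ denoting the spatial mean, the PN energy is
$$E_{\rm PN}[w]=\mathbb M\Big[\tfrac12\sum_\pm Q[\mathcal D_0w^\pm]+\mu\gamma(x+a^+-a^-)\Big]. \tag{3}$$
Minimizing over $b$ pointwise gives the usual linear elasticity. Let $e_{\rm PN}$ be the infimum of (3) over periodic fields. The energy is invariant under $w\mapsto w^t$, where
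$$w^{t,\pm}(x)=w^\pm(x+t^+-t^-)+(t^\pm,0),\qquad t=(t^+,t^-)\in\mathbb R^4 .$$

### 2.3 Rescaling

The moiré coordinate of the site $n$ is $x_n^\pm=\varepsilon B_\pm n$. For a smooth $\mathcal L$-periodic field $w$, put $w_\alpha=a+\varepsilon b_\alpha$. Such a field *generates* the configurations
$$u^{t,\pm}_\alpha(n)=t^\pm+w^\pm_\alpha\big(x_n^\pm+A_\pm s(t)\big),\qquad s(t)=A_+t^+-A_-t^- . \tag{4}$$
For small $\varepsilon$ they are admissible. They are periodic on every supercell.

### 2.4 Main results

**Assumptions.** We write $\langle z\rangle=1+|z|$.

- **A1** (weak interlayer interaction) The number $\mu\ge0$ is fixed as $\theta\to0$.
- **A2** (rigid monolayer) $V$ is lower semicontinuous with values in $[0,\infty]$ and real analytic near $0$. Moreover $V(0)=0$ and $V(g)\ge c\min_{O\in SO(2)}|Z+g-OZ|^2$.
- **A3** (regularity and decay) $U_{\alpha\beta}$ is real on $\mathbb R^2$ and holomorphic in a strip $|{\rm Im}\,z|<\sigma_0$, where $|U_{\alpha\beta}(z)|\le C\langle z\rangle^{-6}$.
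- **A4** (nondegenerate PN ground state) There are an $\mathcal L$-periodic field $v$ and $\kappa>0$ such that every periodic field $w$ satisfies
$$E_{\rm PN}[w]-E_{\rm PN}[v]\ge\kappa\,\mathbb M[d_w^2],\qquad d_w(x)^2=\inf_{t}\int_{B(x,r_0)}|a_w-a_{v^t}|^2 . \tag{5}$$

Here $r_0$ is fixed so that $B(0,r_0-1)$ contains a unit cell. We normalize $v$ so that $a_v$ has mean zero. A2 is the usual rigidity hypothesis for frame-indifferent site energies, and A3 holds for a Lennard–Jones interaction between parallel planes. Under A1–A3, the direct method and Lemma 1 below give a minimizer on every supercell.

**Notations.** The constants $C,c>0$ depend only on the model and on the data in A1–A4. We omit the layer sign when a formula holds in each layer. Norms and energies include the sum over the layers.

**Theorem 1 (Existence and stability for the PN model).** *Assume A1–A3. The PN energy has a minimizer among $\mathcal L$-periodic fields, and every such minimizer is analytic. A4 holds in each of the following cases.*

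1. *$\mu\le\mu_*$, where $\mu_*>0$ depends only on the lattice and the potentials.*
2. *$\mu$ is arbitrary, $\mathcal L=\mathbb Z^2$, $\gamma(\phi)=\gamma_1(\phi_1)+\gamma_1(\phi_2)$, and the elasticity tensor has square symmetry with $C_{11}>|C_{12}+C_{44}|$.*

The second case includes isotropic elasticity with the sinusoidal $\gamma$-surface.

**Theorem 2 (Convergence for every coupling).** *Assume A1–A3.*

1. *$e_{\rm a}(\theta)\to e_{\rm PN}$ as $\theta\to0$.*
2. *Let $u^j$ be minimizers on supercells $\mathcal S_j$ at angles $\theta_j\to0$, with $\varepsilon_jJ\mathcal S_j=\mathcal G$ fixed. Their energies converge to the minimum of $E_{\rm PN}$ over $\mathcal G$-periodic fields. After a shift of the labels in each layer and along a subsequence, the step functions $x_n\mapsto u^j_\alpha(n)$ converge in $L^2(\mathbb R^2/\mathcal G)$ to the displacement of a PN minimizer.*

For the honeycomb lattice, the angles with $\cot(\theta_j/2)=\sqrt3(2j+1)$ admit $\mathcal G=\mathcal L$.

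Given a family (4), a configuration $u$ and a site $n_0$ of the upper layer, define
$$d_L(n_0)=\min\Big\{1,\ \inf_t\max|u^\pm_\alpha(n)-u^{t,\pm}_\alpha(n)|\Big\}.$$
The maximum runs over the atoms that lie in the disc $B(y_1^+(n_0),L)$ in either $u$ or $u^t$.

**Theorem 3 (Structure of ground states).** *Assume A1–A4. There is $c_0>0$ with the following property. For every sufficiently small $\theta$ there is an analytic $\mathcal L$-periodic field $v_\varepsilon$ with $\|v_\varepsilon-v\|_{C^2}\le C\theta$ such that, for the family $u^t$ it generates, every admissible $u$ and every $L\ge1/\varepsilon$,*
$$\limsup_{R\to\infty}\frac1{\pi R^2}\sum_{|n|\le R}d_L(n)^2\le CL^4\big(E_{\rm a}[u]-e_{\rm a}(\theta)+e^{-c_0/\theta}\big). \tag{6}$$
*Moreover, $E_{\rm a}[u^t]\le e_{\rm a}(\theta)+Ce^{-c_0/\theta}$ for all $t$, and $|e_{\rm a}(\theta)-E_{\rm PN}[v]|\le C\theta$.*

**Corollary 1 (Rate of convergence).** *Assume A1–A4, let $\theta$ be small, and set $L=e^{c_0/(8\theta)}$. Let $u$ be admissible with $E_{\rm a}[u]\le E_{\rm a}[u^0]$, as is every minimizer of $E_{\rm a}$ and every minimizer on a supercell.*

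1. *For all $n_0$ outside a set of upper density at most $1/L$, there is $t$ such that*
$$|u_\alpha^\pm(n)-t^\pm-a_v^\pm(x_n+A_\pm s(t))|+|\varepsilon^{-1}Du^\pm(n)-\mathcal D_0v^\pm(x_n+A_\pm s(t))|\le C\theta \tag{7}$$
*for all atoms within distance $L/2$ of $y_1^+(n_0)$.*
2. *If $u$ is periodic with a cell of diameter at most $L/2$, then (7) holds at every atom, with a single $t$.*

**Remark 1.** By Theorem 2, the one-cell model gives the correct limiting energy exactly when its minimizer is minimal among all periodic fields. A4 is the strict form of this necessary condition.

**Remark 2.** All constructions below preserve periodicity. For supercells with $\varepsilon J\mathcal S=\mathcal L$, Corollary 1(2) therefore needs (5) only for $\mathcal L$-periodic fields. By compactness, this holds for any $\mu$ at which the one-cell minimizer is unique and nondegenerate modulo $w\mapsto w^t$.

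## 3. Preliminaries

**Lemma 1 (removal of rotations).** *Without changing $E_{\rm a}$ or $E_{\rm PN}$, we may assume that $V(g)\ge c|g|^2$ for all $g$. In particular, $Q$ is then positive definite.*

*Proof.* Let $N(g)=\frac12\det(g_{e_1+e_2,1},\,g_{e_2,1}-g_{e_1,1})$. Then $N(Du(n))$ is the integral of $\det\nabla u_1$ over a cell, for a piecewise affine interpolant of $u_1$. Its sum over $|n|\le R$ is a boundary term of size $o(R^2)$. Likewise $N(\mathcal D_0w)=\det\nabla a$ has mean zero.

Write $g=(O-I)Z+h$ with the optimal $O$ in A2. Since $\det(O-I)=\frac12|O-I|^2$, we have $N(g)\ge\frac14|O-I|^2-C|h|^2$. It suffices to add a small multiple of $N$ to $V$. ∎

We make this change from now on.

**Means.** Fix a sequence $R\to\infty$ and a free ultrafilter. Let $\mathbb M$ be the corresponding limit of $(\pi R^2)^{-1}\sum_{|n|\le R}$ for sequences, and of averages over $B(0,\varepsilon R)$ for functions. Put $\|h\|^2=\mathbb M|h|^2$. Let $E^{\mathbb M}_{\rm a}\le E_{\rm a}$ be (2) with this limit in place of the upper limit. Any given upper limit is attained by some mean.

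On bounded functions, $\mathbb M$ is translation invariant, and $\mathbb M\nabla h=0$ for Lipschitz $h=o(|x|)$. Any $L^2$ inequality between convolution operators with integrable kernels also holds for bounded functions in the seminorm $\|\cdot\|$. Indeed, one applies it after cutting off outside the disc, and the errors are $o(R^2)$.

**Interpolation.** Let $k_*$ be the least nonzero length in the dual lattice $\mathcal L^*$. Fix a radial Schwartz function $\varphi$ with $0\le\hat\varphi\le1$, such that $\hat\varphi(p)=1$ for $|p|\le k_*/8$ and $\hat\varphi(p)=0$ for $|p|\ge k_*/4$. Put $\varphi_\ell=\ell^{-2}\varphi(\cdot/\ell)$. A bounded function is *slow* if its Fourier transform is supported in $|p|\le k_*/4$.

Let $\varepsilon\le\eta\ll1$ and $\ell=\varepsilon/\sqrt\eta$, so that $\varepsilon\le\ell\le\sqrt\eta$. For a sequence $h$ on one layer, set
$$\mathcal Ih(x)=\varepsilon^2\sum_n\varphi_\ell(x-x_n)h(n).$$
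Poisson summation gives $\mathcal I1=1$. We identify a displacement $(f_\alpha)$ with the pair $f=(f_a,f_b)$, where $f_a=f_1$ and $f_{b,\alpha}=(f_\alpha-f_1)/\varepsilon$. We write $\mathcal Df=\varepsilon^{-1}Df$.

**Lemma 2 (interpolation).** *For bounded sequences, $\|\mathcal Ih\|\le\|h\|$ and $\mathbb MQ[\mathcal Ih]\le\mathbb MQ[h]$. Moreover,*
$$\|\mathcal D_0\mathcal If-\mathcal I\mathcal Df\|+\|f_a(n)-\mathcal If_a(x_n)\|\le C\sqrt\eta\,\|\mathcal Df\|,\qquad \|f_a\|\le\|\mathcal If_a\|+C\sqrt\eta\,\|\mathcal Df\| .$$

*Proof.* Use Plancherel's identity on the Brillouin zone of $\varepsilon B\mathcal L$. The symbol of $\mathcal I$ is $\hat\varphi(\ell p)\in[0,1]$, and $1-\hat\varphi(\ell p)\le C\ell|p|$. The symbol of $\mathcal D$ sends $(a,b)$ to
$$\big(\varepsilon^{-1}(e^{i\varepsilon p\cdot B\rho}-1)a+e^{i\varepsilon p\cdot B\rho}b_\alpha\big)_{\rho,\alpha}. \tag{8}$$
Its length is comparable to $|p||a|+|b|$. It differs from the symbol of $\mathcal D_0$ by at most $C\varepsilon\langle p\rangle(|p||a|+|b|)$. Finally, $\varepsilon\langle p\rangle\le C\sqrt\eta$ on the support of $\hat\varphi(\ell p)$. ∎

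**Lemma 3 (pointwise majorant).** *Let $h$ be Lipschitz, with Fourier transform supported in $|p|\le k_*/(4\lambda)$. Put $m_h=\lambda^{-2}\langle\cdot/\lambda\rangle^{-5/2}*|\nabla h|$. Then $\|m_h\|\le C\|\nabla h\|$ and $|\nabla h|+\lambda|\nabla^2h|\le Cm_h$. With $r=|x-x'|$,*
$$m_h(x')\le\langle r/\lambda\rangle^{5/2}m_h(x),\qquad |h(x)-h(x')|\le Cr\langle r/\lambda\rangle^{1/2}\big(m_h(x)+m_h(x')\big).$$

*Proof.* By scaling, take $\lambda=1$. All but the last estimate follow from the definition and from $\nabla h=\varphi_{1/2}*\nabla h$. The value $h(x)$ differs from the average of $h$ over the disc with diameter $[x,x']$ by at most $C\int_{|y|\le r}|\nabla h(x+y)|\,|y|^{-1}dy$. The part $|y|\le1$ is at most $Crm_h(x)$, and the rest is at most $Cr^{3/2}m_h(x)$. The same holds at $x'$. ∎

## 4. Existence and Stability of the PN Model

*Proof of Theorem 1.* 1. *Existence.* Let $\mathbb C[M]=\min_bQ[(MJ\rho+b_\alpha)_{\rho,\alpha}]$, which is positive definite. Put $\bar a=a^++a^-$ and $\phi=x+a^+-a^-$. After minimization over $b$, the energy is
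$$\mathbb M\big[\tfrac14\mathbb C[\nabla\bar a]+W(\phi,\nabla\phi)\big],\qquad W(\phi,M)=\tfrac14\mathbb C[M-I]+\mu\gamma(\phi).$$
By invariance we may take $a$ of mean zero. The direct method gives an $\mathcal L$-periodic minimizer in $H^1$, with $\bar a=0$ and some $\phi=\Phi$. It solves a strongly elliptic system with constant coefficients and right-hand side $\mu\nabla\gamma(\Phi)$. Hence it is smooth, and $\|\nabla\Phi-I\|_\infty\le C\mu$. Smooth solutions of analytic elliptic systems are analytic [16].

2\. *Small coupling.* For small $\mu$ the map $\Phi$ is a diffeomorphism. Any periodic competitor can be written as $\phi=\Phi\circ\psi$, with $\psi=x+\xi$ and $\xi$ periodic. Set
$$P=W(\Phi,\nabla\Phi)-E_{\rm PN}[v],\qquad T=\nabla\Phi^T\partial_MW(\Phi,\nabla\Phi).$$
The rows of $\Theta=T-PI$ are divergence free by the Euler–Lagrange equation. Since $W$ is quadratic in $M$,
$$W(\phi,\nabla\phi)-E_{\rm PN}[v]=P(\psi)+T(\psi):\nabla\xi+\tfrac14\mathbb C[\nabla\Phi(\psi)\nabla\xi].$$
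The map $\psi$ has degree one and $P$ has mean zero, so
$$\mathbb M[P(\psi)(1+\operatorname{div}\xi+\det\nabla\xi)]=0.$$
By the Piola identity, the rows of $\Theta(\psi)(I+\operatorname{cof}\nabla\xi)$ are divergence free. Testing with $\xi$ gives
$$\mathbb M[\Theta(\psi):\nabla\xi]=-\mathbb M[\operatorname{tr}\Theta(\psi)\det\nabla\xi].$$
Together these yield
$$\mathbb MW(\phi,\nabla\phi)-E_{\rm PN}[v]=\mathbb M\Big[\tfrac14\mathbb C[\nabla\Phi(\psi)\nabla\xi]+(P-\operatorname{tr}T)(\psi)\det\nabla\xi\Big].$$
Both $P$ and $T$ are $O(\mu)$. For small $\mu$ it follows that
$$E_{\rm PN}[w]-E_{\rm PN}[v]\ge c\big(\|\nabla\bar a\|^2+\|\nabla\xi\|^2\big). \tag{9}$$
Now $a_w(x)=a_{v^{t(x)}}(x)$ with $t^\pm=(\bar a\pm\xi)/2$. The Poincaré inequality on $B(x,r_0)$ turns (9) into (5).

3\. *Square lattices.* Up to a multiple of $\det M$, the form $\mathbb C[M]$ equals
$$C_{44}(M_{11}^2+M_{22}^2)+C_{11}(M_{12}^2+M_{21}^2)-2(C_{12}+C_{44})M_{12}M_{21}.$$
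Define $q>0$ by $\frac14C_{44}q^2=\mu\gamma_1+h$, with the constant $h$ chosen so that $\int_0^1q^{-1}=1$. Let $\Phi_1'=q(\Phi_1)$, and write $\phi_j=\Phi_1(x_j+\xi_j)$. Then
$$\tfrac14C_{44}(\partial_j\phi_j-1)^2+\mu\gamma_1(\phi_j)=\tfrac14C_{44}\big[q^2(\partial_j\xi_j)^2+2(q-1)\partial_j\phi_j+1\big]-h,$$
where $q=q(\phi_j)$. The mean of $(q-1)\partial_j\phi_j$ does not depend on $\xi$. Also $\partial_i\phi_j=q\,\partial_i\xi_j$ for $i\ne j$. Thus (9) holds for the field $v$ given by $\xi=\bar a=0$, and (5) follows as before. ∎

We write $v^{t(\cdot)}$ for the modulated field $x\mapsto v^{t(x)}(x)$.

**Proposition 1 (stability of PN model).** *Assume A1–A3. Every field $w$, periodic or not, satisfies $E_{\rm PN}[w]\ge e_{\rm PN}$. If A4 holds, $t=\varphi*a_w$, and $g=(g_a,g_b)=w-v^{t(\cdot)}$, then*
$$E_{\rm PN}[w]-E_{\rm PN}[v]\ge c\big(\|\nabla t\|^2+\|g_a\|^2\big). \tag{10}$$

*Proof.* 1. Keep $w$ on a large disc. Join it to a fixed periodic field across an annulus of relative width $o(1)$. The gradient stays bounded because $a_w=o(|x|)$. Repeat the result periodically, with a cell of area comparable to that of the disc. A nearly optimal periodic field gives the first claim. The choice $v$ extends (5) to all fields.

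2\. Let $\tau(x)$ be the average of $a_w$ over the unit cell at $x$. For constant $t'$, the average of $a_{v^{t'}}$ over any cell is $t'$. So an optimal $t'$ in $d_w(x)$ satisfies $|t'-\tau(x')|\le Cd_w(x)$ whenever $|x-x'|\le1$. It follows that
$$\|a_w-a_{v^{\tau(\cdot)}}\|\le C\|d_w\|,\qquad\|\tau(\cdot+y)-\tau\|\le C\langle y\rangle\|d_w\| .$$
Hence $x\mapsto(a_w-a_{v^{\tau(x)}})(x-y)$ has seminorm at most $C\langle y\rangle\|d_w\|$. Integrate against $\varphi(y)$ and $\nabla\varphi(y)$, using $\varphi*a_{v^{t'}}=t'$. This gives $\|t-\tau\|+\|\nabla t\|\le C\|d_w\|$, and (10) follows. ∎

## 5. Consistency of the PN Model

Let $\mathbb T=\mathbb R^2/\mathcal L$, $V_\varepsilon(g)=\varepsilon^{-2}V(\varepsilon g)$ and $V_0=\frac12Q$. For a field $w$ on $\mathbb T$, let $\mathcal D_\varepsilon w$ be given by the symbol (8). Put
$$Y_{\alpha\beta}(z)=z+A_+\big(p_\alpha+w^+_\alpha(A_+z)\big)-A_-\big(p_\beta+w^-_\beta(A_-z)\big).$$
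By (1), the configuration (4) satisfies
$$\mathcal Du^t(n)=\mathcal D_\varepsilon w(x_n+A_\pm s(t)),\qquad y^+_\alpha(n)-y^-_\beta(n')=Y_{\alpha\beta}(z), \tag{11}$$
where $z=A_+n-A_-n'+s(t)$. As $n'$ varies, $A_+z$ runs through $x_n^++A_+s(t)+\mathcal L$. As $n$ varies, $A_-z$ runs through $x_{n'}^-+A_-s(t)+\mathcal L$.

As in [12], we introduce
$$E_\varepsilon[w]=\sum_\pm\int_{\mathbb T}V_\varepsilon(\mathcal D_\varepsilon w^\pm)\,dx+\mu\sum_{\alpha,\beta}\int_{\mathbb R^2}U_{\alpha\beta}(Y_{\alpha\beta}(z))\,dz ,$$
so that $E_0=E_{\rm PN}$. Let $F_\varepsilon[w]$ be its $L^2$ gradient in the variables $(a,b)$. Fold the last integral onto $\mathbb T$ and compare with (11). This shows that $F^\pm_\varepsilon[w](x_n+A_\pm s(t))$ is the gradient at $u^t$ of the sum of the site energies in (2), with respect to the variables at the site $n$.

Let $|h|_\sigma$ denote the supremum of $|h|$ on the strip $|{\rm Im}\,x|<\sigma$.

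**Proposition 2 (consistency to exponential order).** *Assume A1–A4. There is $\sigma>0$ such that, for every small $\varepsilon$, some real field $v_\varepsilon$ on $\mathbb T$ satisfies*
$$|v_\varepsilon-v|_\sigma\le C\varepsilon,\qquad|F_\varepsilon[v_\varepsilon]|_\sigma\le Ce^{-c/\varepsilon}.$$

*Proof.* 1. *The linearization.* Fix a small $\sigma_1$. Let $\mathcal H^j$ be the space of periodic holomorphic functions with finite norm $\sup_{|\xi|<\sigma_1}\|h(\cdot+i\xi)\|_{H^j(\mathbb T)}$. The space $\mathcal H^2$ is an algebra. We measure fields $(a,b)$ in $X=\mathcal H^3\times\mathcal H^2$ and forces in $X'=\mathcal H^1\times\mathcal H^2$. Let $\Pi_0$ remove the means of the $a$-components.

The operator $\Pi_0F_0'[v]:\Pi_0X\to\Pi_0X'$ is an invertible Fourier multiplier plus a compact operator. For $w=v+h$ with real $h\in\Pi_0X$, we have $t=0$ and $g=h$ in (10). So the second variation at $v$ is positive on $\Pi_0X$. The operator is therefore injective, and hence invertible.

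2\. *The truncation error.* Let $\Pi$ be $\Pi_0$ followed by the projection on frequencies $|k|\le\lambda/\varepsilon$, with $\lambda$ small. The map $\mathcal E=F_\varepsilon-F_0$ is holomorphic and uniformly bounded from a fixed small ball around $v$ in $X$ into $X'$. We claim that, on this ball,
$$\|\Pi\mathcal E[v+\Pi h]\|_{X'}\le C(\lambda+\varepsilon),\qquad\|\mathcal E[v]\|_{X'}\le C\varepsilon . \tag{12}$$

The intralayer force is $\mathcal D_\varepsilon^*V_\varepsilon'(\mathcal D_\varepsilon w)$. Here $V'_\varepsilon-V_0'=O(\varepsilon)$ on bounded subsets of $\mathcal H^2$. The relative error of the symbol (8) is $O(\varepsilon\langle k\rangle)$, and $v$ is analytic in a wider strip. This gives (12) for the intralayer part.

The interlayer force on the upper layer is a sum of terms $\mu A_+^T\nabla U(Y(A_-(x+l)))$ over $l\in\mathcal L$. On a unit cell, the argument differs from its value at $\varepsilon=0$ by $O(\varepsilon\langle l\rangle)$ in $H^1$. The derivatives of $U$ there are $O(\langle l\rangle^{-6})$. So the error in the $a$-component is $O(\varepsilon)$ in $\mathcal H^1$. The $b$-component is $\varepsilon$ times a bounded element of $\mathcal H^2$. The lower layer is treated in the same way.

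3\. *The fixed point.* By (12) and Cauchy's estimate, $h\mapsto\Pi\mathcal E[v+\Pi h]$ has Lipschitz constant $C(\lambda+\varepsilon)$ on a smaller ball. Fix $\lambda$ small. The contraction principle gives a real $h\in\Pi_0X$ with $\|h\|_X\le C\varepsilon$ and
$$\Pi_0F_0[v+h]+\Pi\mathcal E[v+\Pi h]=0 .$$
For $v_\varepsilon=v+\Pi h$ we obtain
$$\Pi_0F_\varepsilon[v_\varepsilon]=\Pi_0\big(F_0[v+\Pi h]-F_0[v+h]\big)+(\Pi_0-\Pi)\mathcal E[v_\varepsilon].$$
Frequencies above $\lambda/\varepsilon$ contribute $O(e^{-c/\varepsilon})$ on a narrower strip. Hence both terms are $O(e^{-c/\varepsilon})$ there.

4\. *The means.* The energy $E_\varepsilon$ is invariant under $w^\pm\mapsto w^\pm(\cdot+A_\pm s(t))+(t^\pm,0)$. Thus $F_\varepsilon[v_\varepsilon]$ is orthogonal to $(t^\pm,0)+\nabla v_\varepsilon^\pm A_\pm s(t)$ for every $t$. The means of its $a$-components are therefore bounded by $C\|\Pi_0F_\varepsilon[v_\varepsilon]\|_{L^2}$. ∎

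## 6. Stability of the Atomistic Model

In this section, $(v,v_\varepsilon)$ is either the pair of Proposition 2 or the pair $(0,0)$. The second choice does not need A4. The family $u^t$ is generated by $v_\varepsilon$. We consider an admissible $u$ with
$$|Du|\le\eta,\qquad\varepsilon\le\eta\ll1 .$$
Constants do not depend on $\eta$.

Let $t:\mathbb R^2\to\mathbb R^4$ be $o(|x|)$, with $\varepsilon\,{\rm Lip}\,t\le\frac12$. Define
$$\chi_\pm(x)=x-\varepsilon B_\pm t^\pm(x),\qquad X_n^\pm=\chi_\pm^{-1}(x_n^\pm),\qquad\psi=x+t^+-t^- .$$
The point $X_n$ is the smoothed position of the site $n$ in the deformed plane. Write $t_n=t(X_n)$ and $\psi_n=\psi(X_n)$. By (1),
$$\psi_n=x_n+A_\pm s(t_n). \tag{13}$$
We define the remainder $f$ and the associated field $w$ by
$$f(n)=u(n)-u^{t_n}(n),\qquad g=(\mathcal If)\circ\chi,\qquad w=v^{t(\cdot)}+g . \tag{14}$$

**Lemma 4 (choice of the modulation).** *One can choose $t$ so that $t=\varphi*a_w$ and*
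$$\varepsilon|\nabla t|+\varepsilon|f_\alpha|+|Df|\le C\eta .$$
*If $u$ is $\mathcal S$-periodic, then $t$ and $w$ can be taken $\varepsilon J\mathcal S$-periodic.*

*Proof.* Choose a 1-Lipschitz function $\omega\ge1$ with $\omega=o(|x|)$ and $|u_1(n)|\le\omega(x_n)$. The set
$$\{t:\ |t|\le C_0\omega,\ {\rm Lip}\,t\le C_0\eta/\varepsilon\}$$
is convex, and compact for locally uniform convergence. For $t$ in this set, $|t-(\mathcal It_n)\circ\chi|\le CC_0\sqrt\eta\le1$. Hence $|a_w-(\mathcal Iu_1)\circ\chi|\le C$.

The function $(\mathcal Iu_1)\circ\chi$ is bounded by $C\omega$ and has Lipschitz constant $C\eta/\varepsilon$. These constants are independent of $C_0$ once $\eta$ is small. For large $C_0$, the continuous map $t\mapsto\varphi*a_w$ thus preserves the set, and also its periodic part if $u$ is periodic. The Schauder–Tychonoff theorem gives a fixed point. It satisfies $|t-(\mathcal Iu_1)\circ\chi|\le C\eta/\varepsilon$, and the bounds on $f$ follow from (14). ∎

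Fix this $t$, and set
$$\mathcal X=\|\nabla t\|^2+\|f_a\|^2+\|\mathcal Df\|^2,\qquad\mathcal X_0=\|\nabla t\|^2+\|g_a\|^2 .$$
Let $m=m_t$ and $m'=m_{\mathcal If_a}\circ\chi$ be the majorants from Lemma 3, with $\lambda=1$ and $\lambda=\ell$ respectively. Then $\varepsilon m\le C\eta$. The mean squares of $m$ and $m'$, over the plane or over the points $X_n$ of either layer, are at most $C\mathcal X$.

Since $\chi(x)-x=o(|x|)$, the change of variables formula holds for means. Since $\nabla\chi=I+O(\eta)$, bounded Lipschitz functions satisfy the quadrature estimate
$$|\mathbb Mh(X_n)-\mathbb Mh|\le C\eta\,\mathbb M|h|+C\varepsilon\,\mathbb M\sup_{B(\cdot,C\varepsilon)}|\nabla h| . \tag{15}$$

This suffices for quadratic terms. The next lemma shows that the terms of order zero and one are also quadratic in $\nabla t$ after averaging. For $k\in\mathcal L^*$, write
$$[h]_k=\mathbb M[he^{ik\cdot\psi}],\qquad[h]_k^\varepsilon=\mathbb M[h(X_n)e^{ik\cdot\psi_n}] .$$

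**Lemma 5 (averaging).** *Let $h$ be slow. Then $|[h]_k^\varepsilon|\le C\|h\|$ for all $k$. Moreover:*

1. *If $k\ne0$, then $|[h]_k|\le C\|h\|\|\nabla t\|$ and $|[1]_k|\le C\|\nabla t\|^2$.*
2. *If $|k|\le k_*/(16\varepsilon)$, then*
$$|[h]_k^\varepsilon-[h]_k|\le C\varepsilon\langle k\rangle\|h\|\|\nabla t\|,\qquad|[1]_k^\varepsilon-[1]_k|\le C\varepsilon\langle k\rangle\|\nabla t\|^2 .$$

*Proof.* As in Lemma 3, $|h|+|\nabla h|\le Ch^*$, where $h^*=\langle\cdot\rangle^{-3}*|h|$ satisfies $\|h^*\|\le C\|h\|$. This gives the first bound.

1\. The multiplier $-i(p+k)/|p+k|^2$ produces a slow vector field $H$ with $\operatorname{div}(He^{ik\cdot x})=he^{ik\cdot x}$ and $\|H\|\le C\|h\|/|k|$. Since $\operatorname{div}(He^{ik\cdot\psi})$ has mean zero,
$$[h]_k=-i\big[H\cdot\nabla\big(k\cdot(t^+-t^-)\big)\big]_k .$$
This proves the bound on $[h]_k$. If $h=1$, then $H$ is constant, so the function in the last bracket is slow. Applying the same bound to it proves the estimate for $[1]_k$.

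2\. For constant $\tau\in\mathbb R^4$, put
$$h_\tau(x)=h(x+\varepsilon B\tau^\pm)\,e^{ik\cdot(x+A_\pm s(\tau))}.$$
Its spectrum lies in $|p|\le k_*/(8\varepsilon)$, so $\varphi_\varepsilon*h_\tau=h_\tau$. Now let $\tau(x)=t(\chi^{-1}x)$ and $\tilde h(x)=h_{\tau(x)}(x)$. Then $\tilde h\circ\chi=he^{ik\cdot\psi}$, and $\mathbb M\tilde h=[h\det\nabla\chi]_k$. Also $\varepsilon^2\sum_n\varphi_\varepsilon(x-x_n)=1$. Hence
$$[h\det\nabla\chi]_k-[h]_k^\varepsilon=\mathbb M\int\varphi(y)\,\big(h_{t_n+\delta}-h_{t_n}\big)(x_n+\varepsilon y)\,dy , \tag{16}$$
where $\delta=\tau(x_n+\varepsilon y)-t_n$. By Lemma 3,
$$|\delta|\le C\varepsilon\langle y\rangle^4m(X_n),\qquad\delta=t(X_n+\varepsilon y)-t(X_n)+O\big(\varepsilon^2\langle y\rangle^8m(X_n)^2\big).$$

The difference in (16) is at most $C\langle k\rangle|\delta|\langle y\rangle^3h^*(X_n)$. Together with $|\det\nabla\chi-1|\le C\varepsilon|\nabla t|$, this proves the first estimate.

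For $h=1$ we may assume $k\neq0$. Expand (16) to first order in $\delta$. It becomes $[h']_k^\varepsilon+O(\varepsilon^2\langle k\rangle^2\|\nabla t\|^2)$, where
$$h'=i\int\varphi(y)\,e^{i\varepsilon k\cdot y}\,k\cdot A_\pm s\big(t(\cdot+\varepsilon y)-t\big)\,dy .$$
This function is slow, and $\|h'\|\le C\varepsilon|k|\|\nabla t\|$. The estimates already proved give $|[h']^\varepsilon_k|\le C\varepsilon|k|\|\nabla t\|^2$. Finally,
$$\det\nabla\chi=1-\varepsilon\operatorname{div}(Bt^\pm)+O(\varepsilon^2|\nabla t|^2),$$
and part 1 applies to the middle term. ∎

We now compare the two excess energies
$$\Delta_{\rm a}=E^{\mathbb M}_{\rm a}[u]-E_\varepsilon[v_\varepsilon]-\mathbb M\big[F_\varepsilon[v_\varepsilon](\psi_n)\cdot f(n)\big],$$
$$\Delta_{\rm PN}=E_{\rm PN}[w]-E_{\rm PN}[v]-\mathbb M\big[F_0[v](\psi)\cdot g\big].$$

**Proposition 3 (nonlinear stability gap).** *Assume A1–A3, and let $\delta>0$ be small. If $\eta$ is small enough in terms of $\delta$, then*
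$$\Delta_{\rm a}\ge\Delta_{\rm PN}-\delta\mathcal X-Ce^{-c/\varepsilon},\qquad\Delta_{\rm a}\ge c\mathcal X-C\mathcal X_0-Ce^{-c/\varepsilon}, \tag{17}$$
*with $C$ and $c$ independent of $\delta$.*

*Proof.* We write $\approx$ for equality up to $C\sqrt\eta\,\mathcal X+Ce^{-c/\varepsilon}$. Introduce the following periodic functions of $y$:

- $P^\pm_\varepsilon(y)$, the site energy of $u^t$ at phase $y=x_n+A_\pm s(t)$, with the interlayer term assigned to the upper layer;
- the stress $S_\varepsilon=V'_\varepsilon(\mathcal D_\varepsilon v_\varepsilon)$;
- the linear maps $\Psi^\pm_{\varepsilon,\alpha}(y)\tau=\tau^\pm+\nabla v^\pm_{\varepsilon,\alpha}(y)A_\pm s(\tau)$.

On a fixed strip they are bounded and within $C\varepsilon$ of their values $P_0,S_0,\Psi_0$ at $\varepsilon=0$. Their Fourier coefficients are thus $O(e^{-c|k|})$, and those of the differences are $O(\varepsilon e^{-c|k|})$. Also $\sum_\pm\int_{\mathbb T}P_\varepsilon^\pm=E_\varepsilon[v_\varepsilon]$.

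1\. *Expansion at each site.* Since $X_{n+\rho}=X_n+\varepsilon B\rho+\varepsilon B(t^\pm_{n+\rho}-t^\pm_n)$, we have
$$t_{n+\rho}-t_n=\varepsilon\,\partial^\varepsilon_\rho t(X_n)+O(\varepsilon^2m^2),\qquad\partial^\varepsilon_\rho t:=\varepsilon^{-1}\big(t(\cdot+\varepsilon B\rho)-t\big). \tag{18}$$
By (11), (13) and (14), $\mathcal Du(n)=\mathcal D_\varepsilon v_\varepsilon(\psi_n)+\varrho_n$, where
$$\varrho_n=\mathcal Df(n)+\zeta_n,\qquad(\zeta_n)_{\rho,\alpha}=\Psi_{\varepsilon,\alpha}(\psi_n+\varepsilon B\rho)\,\partial^\varepsilon_\rho t(X_n)+O(\varepsilon m^2). \tag{19}$$
In the continuum, $\mathcal D_0w=\mathcal D_0v(\psi)+\varrho$, where $\varrho=\mathcal D_0g+\zeta$ and $\zeta_{\rho,\alpha}=\Psi_0(\psi)(J\rho\cdot\nabla)t$. We note that
$$|\zeta|\le Cm,\qquad\varepsilon|\nabla\zeta|\le C\eta m,\qquad|\zeta_n-\zeta(X_n)|\le C\eta\,m(X_n). \tag{20}$$

For an upper site $n$ and a lower site $n'$, put $z=A_+n-A_-n'+s(t_n)$ and $\tau=t_{n'}-t_n$. Then
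$$X_{n'}^-=X_n^+-\varepsilon Jz+\varepsilon B_-\tau^- . \tag{21}$$
Hence $|X_n^+-X^-_{n'}|$ is comparable to $\varepsilon|z|$, and $|\tau|\le C\eta|z|$. In particular, the mean of a sum over pairs with terms $O(\langle z\rangle^{-3})$ can be taken over either index. Put
$$|||h|||^2=\mathbb M\sum_{n'}\langle z\rangle^{-6}|h(n,n')|^2 .$$
Lemma 3 gives $|||\tau|||+|||g_a^-(X^-_{n'})-g_a^-(X^+_n)|||\le C\varepsilon\mathcal X^{1/2}$. The separation of two atoms of the pair is $Y_{\alpha\beta}(z)+r$, where
$$r=A_+f^+_\alpha(n)-A_-f^-_\beta(n')-A_-\big(u_\beta^{t_{n'},-}-u_\beta^{t_n,-}\big)(n'). \tag{22}$$

We expand the atomistic energy to first order in $\varrho_n$ and $r$. We expand the PN energy to first order in $\varrho$ and $G=g_a^+-g_a^-$. The following steps compare the terms.

2\. *Terms of order zero.* Expand $P_\varepsilon$ in a Fourier series and apply Lemma 5 with $h=1$. The modes $|k|>k_*/(16\varepsilon)$ contribute $O(e^{-c/\varepsilon})$. Thus
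$$\mathbb MP_\varepsilon(\psi_n)-E_\varepsilon[v_\varepsilon]\approx\mathbb MP_0(\psi)-E_{\rm PN}[v]=:N_1,\qquad|N_1|\le C\mathcal X_0 .$$

3\. *Terms linear in the modulation.* The functions $\partial^\varepsilon_\rho t$ and $(J\rho\cdot\nabla)t$ are slow and have mean zero. Their difference has seminorm at most $C\varepsilon\|\nabla t\|$. By (19) and Lemma 5,
$$\mathbb M[S_\varepsilon(\psi_n)\cdot\zeta_n]\approx\mathbb M[S_0(\psi)\cdot\zeta]=:N_2,\qquad|N_2|\le C\mathcal X_0 .$$

The last term of (22) contributes $\mathbb M\sum_{n'}\Gamma(z)\tau+O(|||\tau|||^2)$, where
$$\Gamma(z)\tau=-\mu\sum_{\alpha,\beta}\nabla U_{\alpha\beta}(Y_{\alpha\beta}(z))\cdot A_-\Psi^-_{\varepsilon,\beta}(A_-z)\tau .$$
By (21), $\tau$ differs from $t(X_n-\varepsilon Jz)-t(X_n)$ by at most $C\varepsilon|\tau|\,m(X_{n'})$ if $\varepsilon|\tau|\le1$. Otherwise it differs by at most $C\eta|\tau|\le C\varepsilon|\tau|^2$. After this replacement, Poisson summation turns the contribution into $\sum_k[h_k]_k^\varepsilon$, where
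$$h_k(x)=\int_{\mathbb R^2}e^{-ik\cdot A_+z}\,\Gamma(z)\big(t(x-\varepsilon Jz)-t(x)\big)\,dz .$$

Each $h_k$ is slow and has mean zero. The function $\Gamma$ is holomorphic and $O(\langle z\rangle^{-6})$ in a strip. The function $t$ is entire, and $\|t(\cdot+y)-t\|\le C|y|\|\nabla t\|$ for $|{\rm Im}\,y|\le1$. A shift of the contour gives $\|h_k\|\le C\varepsilon e^{-c|k|}\|\nabla t\|$, and the same bound holds with supremum norms. By Lemma 5, this contribution is $\approx0$.

4\. *Terms linear in $f$.* Collect the coefficient of $f$ at each site. If $t$ were constant, it would be $F_\varepsilon[v_\varepsilon](\psi_n)$, which is subtracted in $\Delta_{\rm a}$. Two discrepancies remain.

In the interlayer coefficient of $f^-(n')$, the variable $z$ contains $t_n$ in place of $t_{n'}$. This costs at most $C|||\tau|||\,\mathcal X^{1/2}\approx0$.

In the intralayer coefficient of $f_\alpha(n)$, the discrepancy is
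$$\varepsilon^{-1}\sum_\rho\big[S_{\varepsilon,\rho\alpha}(\psi_{n-\rho})-S_{\varepsilon,\rho\alpha}(\psi_n-\varepsilon B\rho)\big]=\Xi_\alpha(X_n)+O(\eta m),$$
by (13) and (18), where
$$\Xi_\alpha=-\sum_\rho\nabla S_{0,\rho\alpha}(\psi)\,(J\rho\cdot\nabla)(t^+-t^-).$$
Put $\Xi=\sum_\alpha\Xi_\alpha$. Then $|\Xi|\le Cm$ and $\varepsilon|\nabla\Xi|\le C\eta m$. Lemma 2 and (15) give
$$\sum_\alpha\mathbb M[\Xi_\alpha(X_n)\cdot f_\alpha(n)]\approx\mathbb M[\Xi\cdot g_a]=:N_3,\qquad|N_3|\le C\mathcal X_0 .$$
In the PN energy, integration by parts shows that the terms linear in $g$ equal $\mathbb M[F_0[v](\psi)\cdot g]+N_3$ exactly.

5\. *The interlayer remainder.* Let $R_n$ be the Taylor remainder in $r$ of the interlayer sum at the site $n$. With $\Phi(y)=y+a_v^+(y)-a_v^-(y)$, its continuum counterpart is
$$R_\gamma=\gamma(\Phi(\psi)+G)-\gamma(\Phi(\psi))-\nabla\gamma(\Phi(\psi))\cdot G .$$
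Put $G_n=G(X_n^+)$ and $r'=r-G_n$. By (22), Lemmas 2 and 4, and Step 1,
$$|r'|\le C\sqrt\eta\,\langle z\rangle,\qquad|||r'|||\le C\sqrt\eta\,\mathcal X^{1/2},\qquad\|G_n\|^2\le C\mathcal X .$$

Fix a large $\Lambda$. Suppose first that $|G_n|>\Lambda$. The interlayer energy of an atom is bounded, because the atoms of each layer are separated. Therefore
$$|R_n|+|R_\gamma(X_n)|\le C\Big(1+|G_n|+\sum_{n'}\langle z\rangle^{-6}|r'|\Big)\le\frac C\Lambda\Big(|G_n|^2+\sum_{n'}\langle z\rangle^{-6}|r'|^2\Big).$$

If $|G_n|\le\Lambda$, write both remainders in integral form, using the series for $\gamma$. Corresponding arguments of $\nabla^2U$ differ by $O(\sqrt\eta\langle z\rangle)$. Hence
$$|R_n-R_\gamma(X_n)|\le C_\Lambda\sum_{n'}\langle z\rangle^{-6}\big(\sqrt\eta\,\langle z\rangle|G_n|^2+|G_n||r'|+|r'|^2\big).$$

Finally, $|R_\gamma|\le C|G|^2$ and $\varepsilon|\nabla R_\gamma|\le C\eta|G|^2+C\varepsilon|G|m'$. With $N_4=\mu\mathbb MR_\gamma$, estimate (15) yields
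$$|\mu\mathbb MR_n-N_4|\le(C/\Lambda+C_\Lambda\sqrt\eta)\,\mathcal X,\qquad|N_4|\le C\mathcal X_0 .$$

6\. *The elastic remainder.* It equals $\frac12Q[\varrho_n]+O(\eta|\varrho_n|^2)$. By (19) and the positivity of $Q$,
$$\mathbb MQ[\varrho_n]\ge c\|\mathcal Df\|^2-C\|\nabla t\|^2 .$$
Lemma 2 and (20) give $\|(\mathcal I\varrho_n)\circ\chi-\varrho\|\le C\sqrt\eta\,\mathcal X^{1/2}$. Hence also
$$\mathbb MQ[\varrho_n]\ge\mathbb MQ[\mathcal I\varrho_n]\ge\mathbb MQ[\varrho]-C\sqrt\eta\,\mathcal X .$$

7\. *Conclusion.* Let $N=N_1+\dots+N_4$. We have $\Delta_{\rm PN}=\frac12\mathbb MQ[\varrho]+N$ and
$$\big|\Delta_{\rm a}-\tfrac12\mathbb MQ[\varrho_n]-N\big|\le(C/\Lambda+C_\Lambda\sqrt\eta)\,\mathcal X+Ce^{-c/\varepsilon}.$$
Choose $\Lambda$ large and then $\eta$ small. The two bounds of Step 6 give (17). For the second inequality we also use $|N|\le C\mathcal X_0$ and $\|f_a\|^2\le C\mathcal X_0+C\eta\mathcal X$, which follows from Lemma 2. ∎

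**Proposition 4 (stability of atomistic model).** *Assume A1–A4, and let $v_\varepsilon$ be as in Proposition 2. There is $\eta>0$ such that, for all small $\varepsilon$ and all admissible $u$ with $|Du|\le\eta$,*
$$E^{\mathbb M}_{\rm a}[u]\ge E_\varepsilon[v_\varepsilon]+c\mathcal X-Ce^{-c/\varepsilon}.$$

*Proof.* We have $F_0[v]=0$, so Proposition 1 gives $\Delta_{\rm PN}\ge c\mathcal X_0$. Add a small multiple of the second inequality in (17) to the first, so that $\mathcal X_0$ drops out. Then fix $\delta$ small. This gives $\Delta_{\rm a}\ge c\mathcal X-Ce^{-c/\varepsilon}$. By Proposition 2, the force term in $\Delta_{\rm a}$ is $O(e^{-c/\varepsilon}\mathcal X^{1/2})$. ∎

## 7. Ground States of the Atomistic Model and Convergence

It remains to remove the bound on the strain. Given a small $\eta$ and an integer $K$, put $\lambda_0=c2^{-K}\eta$. For admissible $u$, set
$$\mathcal Y=\limsup_{R\to\infty}\frac1{\pi R^2}\sum_\pm\sum_{|n|\le R}|\mathcal Du^\pm(n)|^2\,1_{\{|Du^\pm(n)|>\lambda_0\}}<\infty .$$

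**Lemma 6 (truncation).** *Let $\varepsilon\le\lambda_0$. For every mean there are a set $\mathcal B$ of sites and an admissible $\tilde u$ with $|D\tilde u|\le\eta$, such that $\tilde u=u$ and $D\tilde u=Du$ outside $\mathcal B$, and*
$$\mathbb M1_{\mathcal B}\le\frac{C\mathcal Y}K,\qquad E^{\mathbb M}_{\rm a}[u]\ge E^{\mathbb M}_{\rm a}[\tilde u]+c\,\mathbb M\big[|\mathcal Du|^21_{\mathcal B}\big]-\frac{C\mathcal Y}K .$$
*If $u$ is periodic, then $\tilde u$ has the same periods.*

*Proof.* Let $\mathsf M$ be the Hardy–Littlewood maximal operator on $\mathcal L$. We use its boundedness on $\ell^2$ and the standard estimate [1, 8]
$$|u_1(n)-u_1(n')|\le C|n-n'|\,\big(\mathsf M|Du|(n)+\mathsf M|Du|(n')\big).$$

1\. Let $h=|Du|1_{\{|Du|>\lambda_0\}}$. On the disc of radius $R$, the function $\mathsf Mh$ is at most $\mathsf M(h1_{B(0,2R)})$ plus $C$ times the supremum of the averages of $h$ over centered discs of radius at least $R$. Thus $\|\mathsf Mh\|^2\le C\varepsilon^2\mathcal Y$.

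For $\lambda=2^j\lambda_0$ with $1\le j\le K$, the set $\mathcal B_\lambda=\{\mathsf M|Du|>\lambda\}$ lies in $\{\mathsf Mh>\lambda/2\}$. So $\sum_j\lambda^2\mathbb M1_{\mathcal B_\lambda}\le C\varepsilon^2\mathcal Y$. Choose $\mathcal B=\mathcal B_\lambda$ with
$$\lambda^2\,\mathbb M1_{\mathcal B}\le C\varepsilon^2\mathcal Y/K .$$

2\. On the atoms in the stencils of the sites outside $\mathcal B$, the displacement is a $C\lambda$-Lipschitz function of the reference position. Extend each component by McShane's formula. Truncate it by a $\lambda$-Lipschitz majorant of $|u|$ that is $o(|n|)$, and constant in the periodic case. This defines $\tilde u$, which is admissible because its Lipschitz constant is small.

3\. On $\mathcal B$ we have $V(Du)\ge c|Du|^2$ and $V(D\tilde u)\le C\lambda^2$. In both configurations, the absolute values of the interlayer interactions of any one atom have a bounded sum. The interlayer energy therefore changes by at most $C\mathbb M1_{\mathcal B}$. The claims follow because $\lambda\ge\varepsilon$. ∎

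*Proof of Theorem 2.* 1. *Upper bound.* Let $w$ be smooth and periodic, and put $u_\alpha(n)=w_\alpha(x_n)$. For $z=A_+n-A_-n'$ we have $x_n^+-x^-_{n'}=\varepsilon Jz$ and $A_+z\in x_n^++\mathcal L$. So each site energy equals the corresponding part of the PN density at $x_n$, up to $O(\varepsilon)$ uniformly in $n$. Hence $E_{\rm a}[u]\to E_{\rm PN}[w]$. If $w$ is $\mathcal G$-periodic, then $u$ is $\mathcal S_j$-periodic. This proves both upper bounds.

2\. *Lower bound.* We may assume $E_{\rm a}[u]\le C$. Then $\mathcal Y\le C$ by Lemma 1. Apply Section 6 to $\tilde u$, with $(v,v_\varepsilon)=(0,0)$. Now $t=\varphi*a_w$ and $g_a=a_w-\varphi*a_w$, so
$$E_{\rm PN}[w]\ge c\|\nabla a_w\|^2-C\ge c\mathcal X_0-C .$$
We have $E_\varepsilon[0]=E_{\rm PN}[0]$ and $F_\varepsilon[0]=F_0[0]+O(\varepsilon)$, and $F_0[0]$ has no $b$-component. By Lemma 2 and (15), the force terms in $\Delta_{\rm a}$ and $\Delta_{\rm PN}$ are $O(\mathcal X^{1/2})$ and differ by $O(\sqrt\eta\,\mathcal X^{1/2})$.

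Combining the inequalities (17) as in Proposition 4 gives $\mathcal X\le C$. The first of them and Lemma 6 then give
$$E_{\rm a}[u]\ge E_{\rm PN}[w]-C\big(\delta+\sqrt\eta+K^{-1}+e^{-c/\varepsilon}\big). \tag{23}$$
Let $\delta,\eta\to0$ and $K\to\infty$ slowly as $\varepsilon\to0$. Proposition 1 yields part 1. In part 2 the field $w=w_j$ is $\mathcal G$-periodic. So the energies converge, and $w_j$ is a minimizing sequence.

3\. *Compactness.* A shift of the labels changes the mean of $u_1^{j,\pm}$ by a lattice vector, so we may assume these means bounded. Since $\|\mathcal Du^j\|\le C$, a subsequence of the step functions converges in $L^2$ to some $a_*$, independent of $\alpha$.

By (14), $a_{w_j}\circ\chi^{-1}$ is uniformly within $C\sqrt\eta$ of the step function of $\tilde u^j_1$. As $\mathbb M1_{\mathcal B}\to0$, it converges to $a_*$ in measure. Its gradient is bounded in $L^2$, so it converges in $L^2$. Then $t=\varphi*a_{w_j}$ is bounded, $\chi$ tends uniformly to the identity, and $a_{w_j}\to a_*$. By weak lower semicontinuity, $a_*$ and a weak limit of the shifts form a PN minimizer. ∎

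*Proof of Theorem 3.* 1. *The energy.* Fix $\eta$ as in Proposition 4, and let $\mathcal X$ belong to $\tilde u$. Put
$$\Delta=E_{\rm a}[u]-E_\varepsilon[v_\varepsilon]+Ce^{-c/\varepsilon}.$$
Proposition 4 and Lemma 6 give, for every mean,
$$\Delta\ge c\Big(\mathcal X+\mathbb M\big[|\mathcal Du|^21_{\mathcal B}\big]\Big)-\frac{C\mathcal Y}K . \tag{24}$$

Let $\varepsilon/\lambda_0$ be small. At a site outside $\mathcal B$ with $|Du|>\lambda_0$, we have $|\mathcal Du|\le2|\varrho_n|$, because $\mathcal D_\varepsilon v_\varepsilon$ is bounded. For a mean that attains $\mathcal Y$, the bracket in (24) is therefore at least $c\mathcal Y$. The constants do not depend on $K$, so fixing $K$ large gives $\mathcal Y\le C\Delta$. Returning to (24), we obtain for every mean
$$\mathcal X+\mathbb M1_{\mathcal B}\le C\Delta . \tag{25}$$

In particular $\Delta\ge0$, so $e_{\rm a}(\theta)\ge E_\varepsilon[v_\varepsilon]-Ce^{-c/\varepsilon}$. On the other hand, a Fourier mode with $0<|k|<k_*/\varepsilon$ has mean zero on the points $x_n$. Hence
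$$|E_{\rm a}[u^t]-E_\varepsilon[v_\varepsilon]|\le Ce^{-c/\varepsilon}\qquad\text{for all }t.$$
Since $E_\varepsilon[v_\varepsilon]=E_{\rm PN}[v]+O(\varepsilon)$, both energy estimates follow. We also obtain $\Delta\le E_{\rm a}[u]-e_{\rm a}(\theta)+Ce^{-c/\varepsilon}$.

2\. *The distance.* For an upper site $n_0$, let $\mathcal N(n_0)$ be the set of sites of either layer with $|X_n-X_{n_0}|\le C\varepsilon L$. Discard $n_0$ if $\mathcal N(n_0)$ meets $\mathcal B$, or if an atom belonging to a site of $\mathcal B$ lies within distance $L$ of $y_1^+(n_0)$. The atoms of each layer are separated, so the discarded sites have density at most $CL^2\,\mathbb M1_{\mathcal B}$.

For the remaining sites, take $t=t_{n_0}$. Outside $\mathcal B$ we have $\varepsilon Jy_\alpha(n)=X_n+O(1)$. In the configuration $u^t$ we have
$$\varepsilon Jy_\alpha(n)=X_{n_0}+\chi(X_n)-\chi(X_{n_0})+O(\varepsilon).$$
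So every atom entering the definition of $d_L(n_0)$ belongs to a site in $\mathcal N(n_0)$. By (14) and Lemma 3,
$$d_L(n_0)^2\le C\sum_{n\in\mathcal N(n_0)}\Big(\sum_\alpha|f_\alpha(n)|^2+(\varepsilon L)^2m(X_n)^2\Big).$$
Each $n$ occurs for at most $CL^2$ sites $n_0$. Thus $\mathbb Md_L^2\le CL^4(\mathcal X+\mathbb M1_{\mathcal B})$. Now (25) gives (6), because the mean was arbitrary and $\varepsilon\le\theta$. ∎

*Proof of Corollary 1.* By Theorem 3, the right-hand side of (6) is at most $CL^{-4}$. Chebyshev's inequality gives $d_L<1/L$ outside a set of upper density $CL^{-2}\le1/L$. Around every other site there is $t$ with $|u-u^t|\le1/L$ on the disc of radius $L$. On the disc of radius $L/2$ this also gives $|\mathcal Du-\mathcal Du^t|\le C/(\varepsilon L)$.

Estimate (7) now follows from (4), (11) and the bound
$$|v_\varepsilon-v|+|\mathcal D_\varepsilon v_\varepsilon-\mathcal D_0v|\le C\varepsilon .$$
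In the periodic case, one such disc contains a periodic image of every atom, and the left-hand side of (7) is periodic. ∎
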